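\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ev}{{\textup{ev}}}
\newcommand{\odd}{{\textup{odd}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

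\begin{document}

\title{Topological Recursion Relations for Transcendental Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $V$ be a smooth complex projective variety of dimension $d\ge2$, and
let $H=H^\bullet(V,\C)$, with its Poincar\'e pairing $(x,y)$. We write the
class of the diagonal as $\gamma_a\otimes\gamma^a$, summation over $a$
being understood. A point of the large phase space is a sequence $t_k\in
H$, $k\ge0$, and the Gromov-Witten invariants of $V$ are the Taylor
coefficients of the series
$$
\<\<\tau_{k_1}(x_1)\dots\tau_{k_n}(x_n)\>\>_g = \Bigl\langle
\tau_{k_1}(x_1)\dots\tau_{k_n}(x_n)\exp\sum_k\tau_k(t_k)\Bigr\rangle_g .
$$

A topological recursion relation removes a descendent from such a series,
at the cost of terms in which the curve has acquired a node. In genus $0$
and $1$, every $\tau_k$ with $k\ge1$ can be removed in this way
\cite{DW}. Getzler \cite{G1} found the relations in genus $2$, which
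require total descendent degree at least $2$, and conjectured that degree
$g$ suffices in genus $g$. This was proved by Ionel \cite{Ionel}, and with
tautological boundary terms by Faber and Pandharipande \cite{FP}; an
algorithm for these terms is given in \cite{CJWZ}. The moduli space of
curves does not permit a smaller bound, since $\psi_1^{g-1}$ is non-zero on
$\CM_{g,1}$ \cite{Faber}. Thus, more and more descendents escape these
relations as the genus grows.

We show that this does not happen on the transcendental part of the
cohomology of a projective variety: its descendents obey recursion
relations whose order and coefficients are independent of the genus. Let
$\delta$ be the operator which multiplies $H^{p,q}$ by $p-q$, and let
$B=\delta^3-\delta$. The simplest of the new relations says that, for every
$V$ and every $g$,
\begin{equation} \label{second}
\sum_k \<\<\tau_{k+2}(Bt_k)\>\>_g =
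\<\<\tau_1(B\gamma_a)\gamma^a\>\>_{g-1} + \sum_{g_1+g_2=g}
\<\<\tau_1(B\gamma_a)\>\>_{g_1} \<\<\gamma^a\>\>_{g_2} .
\end{equation}
There are also relations of first order. If $\sigma$ is a symmetry of the
invariants, such as a monodromy operator or an automorphism of the
coefficient field $\C$, and $S=\sigma\delta^2\sigma^{-1}-\delta^2$, then
\begin{equation} \label{first}
\sum_k \<\<\tau_{k+1}(St_k)\>\>_g = \frac12
\<\<(S\gamma_a)\gamma^a\>\>_{g-1} + \frac12 \sum_{g_1+g_2=g}
\<\<S\gamma_a\>\>_{g_1} \<\<\gamma^a\>\>_{g_2} .
\end{equation}

Part 1 contains the proofs of these formulas, and of an infinite family of
further relations (Theorem \ref{constraints}). Let $T\subset H$ be the
complexification of the smallest rational Hodge substructure containing all
$H^{p,q}$ with $|p-q|\ge2$; we call its elements transcendental. Let $b$ be
the sum of the Hodge numbers $h^{p,q}$ with $p-q$ even and non-zero. Our
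first main result, Theorem \ref{recursion}, is that a descendent
$\tau_k(x)$ of a transcendental class can be removed as soon as
\begin{equation} \label{bound}
k \ge 2d(d+b+m) ,
\end{equation}
where $m$ is the number of odd transcendental insertions. The genus, the
degree and the number of other insertions play no role in this bound.

In Part 2, we take $V$ to be a hyperplane section of an arbitrary smooth
projective variety, and assume that its vanishing cohomology $P$ has a
Hodge component with $|p-q|\ge2$. Here the relations can be solved. Let $Z$
be the total descendent potential, let $s_k$ be the component of $t_k$ in
$P$, and define universal polynomials $\Phi_m$ by
\begin{equation} \label{Phi}
\Phi(u) = \sum_{m=0}^\infty u^m\Phi_m = \exp\Bigl( \frac1{2\hbar} \int_0^u
\bigl(s(\lambda),s(\lambda)\bigr)\,d\lambda \Bigr) , \qquad
s(\lambda)=\sum_{k=0}^\infty s_k\frac{\lambda^k}{k!} .
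\end{equation}
Let $Z_0$ be the restriction of $Z$ to the ambient cohomology $P^\perp$,
let $L'_k$ be the Virasoro operators formed from $P^\perp$ alone, and put
$$
\theta = \frac{(-1)^d}{8} \sum_{p+q=d} \bigl(1-(p-q)^2\bigr) \dim P^{p,q} .
$$
Our second main result, Theorem \ref{main}, gives for $\theta\ne0$ the
closed formula
\begin{equation} \label{closed}
Z = Z_0 - \frac2\theta \sum_{k=1}^\infty \frac{\Phi_k}{k+1}\,L'_kZ_0 .
\end{equation}
In particular, the ambient descendent invariants determine all the
Gromov-Witten invariants of $V$, in all genera. The number $\theta$ is
non-zero if $d$ is odd, and also if $V$ is a hypersurface in projective
space. When $\theta=0$, there is a similar formula which uses, in addition,
the invariants with exactly two primary insertions from $P$.

The closest earlier results are these. Okounkov and Pandharipande \cite{OP}
determined the descendents of odd classes on a curve from those of even
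classes. Hu \cite{Hu} used monodromy and the WDVV equation to study
vanishing insertions on Fano complete intersections in genus $0$. Arg\"uz,
Bousseau, Pandharipande and Zvonkine \cite{ABPZ} showed that, on a complete
intersection, vanishing insertions may be traded for ambient invariants of
curves with prescribed nodes, which they compute by degeneration. The use
of monodromy, and the idea of exchanging a pair of vanishing insertions for
a unit of genus, come from these papers. Formula \eqref{closed} is
explicit, and needs no nodal invariants.

All of our proofs rest on the Virasoro conjecture of Eguchi, Hori, Xiong
and Katz \cite{EHX,EJX}. It is proved for all smooth projective varieties
in the recent preprint \cite{Vir}, and for complete intersections in
\cite{OpenAI}; we take it as given. The Virasoro operators depend on the
Hodge decomposition, while the invariants are rational numbers, constant in
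families. Hence every conjugate of a Virasoro constraint is again a
constraint. We claim no novelty for this remark. What we add is the
calculation of the operators which the conjugates generate, and the
solution of the resulting equations. The method gives identities between
numbers, not between cycles on $\Mbar_{g,n}$, and it gives no analogue of
\eqref{bound} for general classes in $T^\perp$.

\part{Transcendental descendents}

\section{The Virasoro constraints}

\subsection{The total descendent potential}

We use the algebraic Gromov-Witten invariants of Behrend \cite{B}. Fix an
ample class on $V$, and a quotient of the group $N_1(V)$ of curve classes
through which the degree factors. The correlators $\<\dots\>_g$ are sums of
invariants $\<\dots\>_{g,\beta}$, weighted by monomials $Q^\beta$ which
depend only on the image of $\beta$ in this quotient. In Part 1, the
quotient may be $N_1(V)$ itself. The total descendent potential
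$$
Z = \exp \sum_{g=0}^\infty \hbar^{g-1}\<\<~\>\>_g
$$
is a formal series in $t_k$ and $Q$, whose coefficients are Laurent series
in $\hbar$.

We identify $\tau_k(x)$ with $xz^k\in H[z]$, and write $t=\sum t_kz^k$ and
$q=t-z$. For $v\in H[z]$, let $\p_v$ be the derivative in the direction
$v$; it inserts $v$ into a correlator. Coordinates dual to odd classes are
odd, so that $t$ is even, and the Koszul sign rule is in force. For an even
endomorphism $M$ of $H$, we then have
$$
(x,\gamma_a)(\gamma^a,y)=(x,y) , \qquad (M\gamma_a,\gamma^a)=\Str M .
$$

\subsection{Quadratic Hamiltonians}

We follow Givental \cite{Givental}. Equip $H[z,z^{-1}]$ with the form
$\Omega(v,w)=\Res_{z=0}(v(-z),w(z))\,dz$, and with the grading in which
$H^iz^k$ has degree $k+i/2$. Let $\fa$ be the Lie algebra of operators
which are skew for $\Omega$, and are finite sums of terms
$Mz^k(z\p_z)^j$, with $M$ an even endomorphism of $H$. The quantization of
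$A\in\fa$ is
\begin{equation} \label{hat}
\widehat A = \frac1{2\hbar}\Omega(q,Aq) + \p_{(Aq)_+} + \frac\hbar2
\sum_{j=0}^\infty \p_{(A\gamma_a(-z)^{-j-1})_+}\,\p_{\gamma^az^j} ,
\end{equation}
where $v_+$ is the polynomial part of $v$. The commutator $[\widehat
A_1,\widehat A_2]$ differs from $\widehat{[A_2,A_1]}$ by a scalar. If $A_1$
and $A_2$ are homogeneous and their degrees do not add up to zero, this
scalar vanishes by homogeneity.

\begin{definition}
The algebra of constraints $\fs\subset\fa$ is the span of the homogeneous
elements $A$ of positive degree such that $\widehat AZ=0$.
\end{definition}

By the preceding remark, $\fs$ is a Lie algebra.

\subsection{The Virasoro operators}

Let $\mu$ act on $H^{p,q}$ as $p-d/2$, and let $\rho$ be multiplication by
$c_1(V)$. Define elements of $\fa$ by $\ell_{-1}=z^{-1}$ and
$$
\ell_0 = z\p_z+\mu+\tfrac12+\rho/z , \qquad
\ell_k = z^k\ell_0(\ell_0+1)\dots(\ell_0+k) .
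$$
The operator $\ell_k$ has degree $k$. Since $\ell_0z=z(\ell_0+1)$, we have
$[\ell_{-1},\ell_k]=(k+1)\ell_{k-1}$.

For $k\ne0$, the operators $L_k=\widehat\ell_k$ are the Virasoro operators
of \cite{EHX,EJX}; see \cite{G2} for an account which includes odd
classes. For example,
\begin{align*}
L_1 = {}& \frac1{2\hbar}(t_0,\rho^2t_0) + \frac\hbar2\,
\p_{(\frac14-\mu^2)\gamma_a}\p_{\gamma^a} \\
& + \sum_{k=0}^\infty \Bigl( \p_{(k+\mu+\frac12)(k+\mu+\frac32)q_kz^{k+1}}
+ \p_{2\rho(k+\mu+1)q_kz^k} + \p_{\rho^2q_{k+1}z^k} \Bigr) .
\end{align*}
This is the form in which we use the Virasoro conjecture.

\begin{theorem}[Theorem 1 of \cite{Vir}] \label{Virasoro}
For every smooth complex projective variety and every $k\ge1$, we have
$L_kZ=0$. In other words, $\ell_k\in\fs$.
\qed\end{theorem}

\section{Conjugate constraints}

\subsection{Symmetries}

\begin{definition}
A symmetry is an automorphism $\sigma$ of the graded ring $H$, semilinear
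over an automorphism $\sigma_0$ of $\C$, which fixes $c_1(V)$ and satisfies
$$
\<\tau_{k_1}(\sigma x_1)\dots\tau_{k_n}(\sigma x_n)\>_g = \sigma_0
\<\tau_{k_1}(x_1)\dots\tau_{k_n}(x_n)\>_g
$$
for all insertions. Here $\sigma_0$ acts on the coefficient of each
$Q^\beta$.
\end{definition}

There are three sources of symmetries.
\begin{enumerate}
\item The group $\Aut(\C)$ acts on $H=H^\bullet(V,\Q)\otimes\C$ by
symmetries, because the invariants of rational classes are rational.
\item The operators $c^\delta$, $c\in\C^\times$, are symmetries. Indeed,
each invariant is an integral over an algebraic cycle on $V^n$, so it
vanishes on classes $x_i\in H^{p_i,q_i}$ unless $\sum(p_i-q_i)=0$.
\item By deformation invariance, the monodromy of a smooth projective
family acts by symmetries, provided that it fixes the monomials $Q^\beta$.
\end{enumerate}
A symmetry preserves the unit, the pairing and the diagonal class, so
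conjugation by it is compatible with \eqref{hat}. It follows that $\fs$ is
stable under conjugation by symmetries.

Introduce the operators
$$
D=\ell_0-\tfrac12\delta , \qquad \Lambda=z\bigl(D+\tfrac12\bigr) .
$$
Since $\mu-\frac12\delta$ acts on $H^i$ as $(i-d)/2$, they commute with
$\delta$ and with every symmetry. Complex conjugation carries $\delta$ to
$-\delta$. We denote the complex conjugate of $\ell_k$ by $\bar\ell_k$; for
$k\ge1$, it lies in $\fs$.

\subsection{The constraints generated by the conjugates}

For a polynomial $f(\xi)$, let
$$
W(k,f) = B\,z^kf\bigl(\ell_0+\tfrac k2\bigr) .
$$
We call the pair $(k,f)$ admissible if $k\ge2$, $\deg f\le k-2$ and
$f(-\xi)=(-1)^kf(\xi)$.

\begin{theorem} \label{constraints}
Let $V$ be a smooth complex projective variety.

\textup{(a)} If $\sigma$ is a symmetry, then $\fs$ contains
$\sigma\delta\sigma^{-1}\Lambda$ and
$z(\sigma\delta^2\sigma^{-1}-\delta^2)$.

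\textup{(b)} If $(k,f)$ is admissible, then $\fs$ contains $W(k,f)$.
\end{theorem}
\begin{proof}
Expanding $\ell_1$ in powers of $\delta$ gives
$$
\ell_1-\bar\ell_1=2\delta\Lambda , \qquad
\ell_1+\bar\ell_1=2zD(D+1)+\tfrac12z\delta^2 .
$$
Conjugate both equations by $\sigma$, and subtract the second from its
conjugate. This proves (a).

For (b), put $E=D+1$ and $h=\frac12\delta$. Since $Dz=z(D+1)$, we have
$$
\ell_1\bar\ell_1=z^2(E^2-h^2)\bigl(E^2-(h+1)^2\bigr) , \qquad
\ell_2=z^2\bigl((E+h)^3-(E+h)\bigr) .
$$
Changing the sign of $h$ gives $\bar\ell_1\ell_1$ and $\bar\ell_2$, so that
$$
[\ell_1,\bar\ell_1]=-4z^2h(E^2-h^2) , \qquad
\ell_2-\bar\ell_2=z^2(6E^2h+2h^3-2h) .
$$
We may now eliminate $E$:
\begin{equation} \label{key}
\ell_2-\bar\ell_2+\tfrac32[\ell_1,\bar\ell_1]=z^2(8h^3-2h)=W(2,1) .
\end{equation}
Hence $W(2,1)\in\fs$.

The operator $B$ commutes with $z$ and $\ell_0$. For any polynomial $F$, it
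follows that
$$
\bigl[z^jF(\ell_0+\tfrac j2),W(k,f)\bigr] = W\Bigl(k+j,\,
F(\xi+\tfrac k2)f(\xi-\tfrac j2)-F(\xi-\tfrac k2)f(\xi+\tfrac j2)\Bigr) .
$$
The operators $\ell_1$ and $\ell_2$ correspond to $F=\xi^2-\frac14$ and
$F=\xi^3-\xi$. In particular,
\begin{align*}
[\ell_2,W(k,1)] &= W\bigl(k+2,\,3k\xi^2+\tfrac14k(k^2-4)\bigr) , \\
[\ell_1,[\ell_1,W(k,1)]] &=
W\bigl(k+2,\,2k(2k+1)\xi^2-\tfrac12k^2(k+2)\bigr) .
\end{align*}
Multiply the first line by $2k+1$ and subtract $\frac32$ times the
second. The result is
$$
\tfrac12(k-1)k(k+1)(k+2)\,W(k+2,1) .
$$
By induction, $W(k,1)\in\fs$ for all even $k\ge2$.

Finally, if $f$ is even or odd with leading term $\xi^j$, then
$[\ell_1,W(k,f)]=W(k+1,f^+)$, where $f^+$ has the opposite parity and
leading term $(2k-j)\xi^{j+1}$. This coefficient is non-zero when $j\le
k-2$. Starting from $W(k-j,1)$ and taking $j$ commutators with $\ell_1$, we
obtain elements $W(k,f)\in\fs$ with $f$ of each of the degrees
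$j=k-2,k-4,\dots$. These polynomials span the admissible ones.
\end{proof}

\section{Topological recursion relations}

\subsection{The relation associated to a constraint}

Suppose that $A\in\fs$ preserves $H[z]$ and annihilates $z\cdot1$. Then the
first term of \eqref{hat} vanishes, and the second is $\p_{At}$. Write
$$
\frac12\sum_{j=0}^\infty(-1)^j\bigl(A\gamma_az^{-j-1}\bigr)_+\otimes
\gamma^az^j = \sum_i e_i\otimes e_i' ;
$$
this is a finite sum. The coefficient of $\hbar^{g-1}$ in the equation
$Z^{-1}\widehat AZ=0$ is
\begin{equation} \label{trr}
\<\<At\>\>_g = \sum_i \Bigl( \<\<e_ie_i'\>\>_{g-1} + \sum_{g_1+g_2=g}
\<\<e_i\>\>_{g_1}\<\<e_i'\>\>_{g_2} \Bigr) .
\end{equation}
For $A=zS$, this is \eqref{first}. For $A=z^2B$, the terms $j=0$ and $j=1$
contribute equally, because $B$ is skew-adjoint, and we obtain
\eqref{second}.

Let $A$ act as a derivation on the graded symmetric algebra
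$\Sym(H[z])$. The Taylor coefficients of \eqref{trr} express $\<A(v_1\dots
v_n)\>_g$ as a polynomial in other correlators.

\begin{lemma} \label{order}
Order the invariants lexicographically by genus, degree and number of
insertions. Then \eqref{trr} expresses each coefficient of $\<A(v_1\dots
v_n)\>_g$ as a polynomial in strictly smaller invariants.
\end{lemma}
\begin{proof}
A factor of genus $g$ on the right-hand side is multiplied by a factor of
genus $0$. If the latter has positive degree, the former has smaller degree
than the left-hand side. Otherwise, stability forces the genus $0$ factor
to contain at least two of the $v_i$, and the genus $g$ factor has fewer
than $n$ insertions.
\end{proof}

\subsection{Removing descendents}

Let
$$
U=\bigoplus_{|p-q|\ge2}H^{p,q} .
$$
This is the image of $B$, and $B$ is invertible on it. Its even part
$U^\ev$ has dimension $b$. Since $\max(p,q)\ge2$ on each summand, we have
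$\rho^{d-1}U=0$.

Let $\Gamma$ be the group of symmetries generated by $\Aut(\C)$ and the
operators $c^\delta$. A graded subspace of $H$ is stable under $\Gamma$ if
and only if it is the complexification of a rational Hodge
substructure. Thus $T$ is the span of $\Gamma U$. Polarizable Hodge
structures are semisimple, so $H=T\oplus T^\perp$, where $T^\perp$ is the
sum of the irreducible substructures on which $|p-q|\le1$.

Let $\fw\subset\fs$ be the span of the conjugates under $\Gamma$ of the
operators $W(k,f)$, with $(k,f)$ admissible. Its elements preserve $T[z]$
and annihilate $T^\perp[z]$, so \eqref{trr} applies to them.

\begin{definition}
An element of $\Sym(H[z])$ is removable if it lies in the span of the
images of the operators $A\in\fw$.
\end{definition}

The correlator of a removable element is thus given, in every genus, by one
and the same linear combination of Taylor coefficients of the relations
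\eqref{trr}. This combination depends only on the Hodge structure of $H$,
its pairing, and $\rho$.

\begin{theorem} \label{recursion}
Let each of the classes $x_1,\dots,x_n$ lie in $T^\ev$, $T^\odd$ or
$T^\perp$, and let $m$ be the number which lie in $T^\odd$. If $x_1\in T$
and $k_1\ge2d(d+b+m)$, then $\tau_{k_1}(x_1)\dots\tau_{k_n}(x_n)$ is
removable.

Consequently, all Gromov-Witten invariants of $V$ are polynomials in those
in which every transcendental insertion $\tau_k(x)$ has $k<2d(d+b+m)$.
\end{theorem}

For the proof, we give $H^{p,q}z^j$ the weight $p+j$. The operator $W(k,f)$
raises weight by $k$. If $c\ge d$, setting $z=1$ identifies the weight $c$
part of $H[z]$ with $H$.

\begin{lemma} \label{interpolation}
Let $C$ be a set of at most $r$ non-negative integers, let $c\in C$, and
let $k\ge2r(d-1)$. There is an admissible pair $(k,f)$ such that $W(k,f)$
equals $z^kB$ in weight $c$, and vanishes in the other weights belonging to
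$C$.
\end{lemma}
\begin{proof}
In weight $j$, the operator $\ell_0+k/2$ equals $\xi_j+\rho/z$, where
$\xi_j=j+(k+1-d)/2$. Since $\rho^{d-1}B=0$, it is enough that
$$
f\equiv1 \bmod (\xi-\xi_c)^{d-1} , \qquad
f\equiv0 \bmod (\xi-\xi_j)^{d-1} \quad (j\in C,\ j\ne c) .
$$
Look for a solution of the form $f(\xi)=\xi^\epsilon F(\xi^2)$, where
$\epsilon\in\{0,1\}$ has the parity of $k$. The numbers $\xi_j$ are
distinct and positive, so these congruences prescribe $d-1$ Taylor
coefficients of $F$ at each of the distinct points $\xi_j^2$. There is a
solution with $\deg F<r(d-1)$, and then $\deg f\le2r(d-1)-2+\epsilon\le
k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
Insertions from $T^\perp$ are annihilated by $\fw$, so we may omit
them. Fix $k_1$, $m$ and the parity of $x_1$. The classes $x_1$ for which
the conclusion holds, for all choices of the other insertions, form a
subspace stable under $\Gamma$. We may therefore assume that $x_1$ lies in
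a summand $H^{p,q}$ of $U$.

Put $r=d+b+m$. Let $\varphi$ be a linear form on
$$
\textstyle \Sym^{n-m}(T^\ev[z])\otimes\bigwedge^m(T^\odd[z])
$$
which is supported in a single total weight, and which vanishes on the
images of all admissible $W(k,f)$. These operators are homogeneous for the
weight, so it suffices to show that every such $\varphi$ vanishes on the
multiples of $x_1z^{k_1}$. For $t\in T^\ev[z]$, write
$$
\varphi(t;v_1,\dots,v_m)=\varphi(t^{n-m}\otimes v_1\wedge\dots\wedge v_m) .
$$
This is a polynomial in finitely many coordinates of $t$. For admissible
$A=W(k,f)$, it satisfies
\begin{equation} \label{invariance}
\p_{At}\varphi(t;v_1,\dots,v_m) + \sum_{i=1}^m
\varphi(t;v_1,\dots,Av_i,\dots,v_m) = 0 .
\end{equation}
We may take each $v_i$ to be homogeneous for the weight.

We first prove that
\begin{equation} \label{even}
\p_y\varphi=0 \quad\text{for all $y\in U^\ev[z]$ of weight
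$w\ge(2d-1)r$.}
\end{equation}
This is clear when $w$ is large, and we use descending induction on $w$.

Fix $v_1,\dots,v_m$. Let $c_1<\dots<c_b$ be the $b$ smallest integers which
are at least $d$ and are not among the weights of the $v_j$; then
$c_i<r$. Let $C_i$ consist of the weights of the $v_j$ and the integers
$0,\dots,c_i$. This set has at most $r$ elements, and
$w-c_i\ge2r(d-1)$. Lemma \ref{interpolation} gives an operator $A_i$ which
annihilates the $v_j$, and such that
$$
A_it = z^{w-c_i}Bt^{(c_i)} + \text{elements of $U^\ev[z]$ of weight greater
than $w$,}
$$
where $t^{(c)}$ is the component of $t$ of weight $c$. By
\eqref{invariance} and the induction hypothesis, the derivative of
$\varphi$ at $t$ in the direction $z^{w-c_i}Bt^{(c_i)}$ is zero. Since
$c_i\ge d$, these $b$ directions form a basis of the weight $w$ part of
$U^\ev[z]$ for all $t$ in a non-empty Zariski open set. This proves
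\eqref{even}, and with it the case in which $x_1$ is even.

Now let $x_1$ be odd, and let $w\ge2dr$ be the weight of $x_1z^{k_1}$. Fix
$v_2,\dots,v_m$, and choose an integer $c$ with $d\le c<d+m$ which is not
among their weights. There is an element $v_1\in U[z]$ of weight $c$ with
$z^{w-c}Bv_1=x_1z^{k_1}$. Since $w-c\ge(2d-1)r$, Lemma \ref{interpolation}
gives an operator $A$, raising weight by $w-c$, which sends $v_1$ to
$x_1z^{k_1}$ and annihilates $v_2,\dots,v_m$. Every component of $At$ lies
in $U^\ev[z]$ and has weight at least $(2d-1)r$. By \eqref{even}, equation
\eqref{invariance} reduces to $\varphi(t;x_1z^{k_1},v_2,\dots,v_m)=0$.

The last assertion of the theorem follows by induction from Lemma
\ref{order}.
\end{proof}

\part{The potential of a hyperplane section}

From now on, $V$ is a smooth hyperplane section of a smooth projective
variety $Y$ of dimension $d+1$, and $Q^\beta$ depends only on the image of
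$\beta$ in $N_1(Y)$. If $d\ge3$, this loses no information, by the
Lefschetz theorem. The vanishing cohomology $P$ is the kernel of the Gysin
map $H^d(V)\to H^{d+2}(Y)$. We have $H=P\oplus P^\perp$, where $P^\perp$ is
the image of $H^\bullet(Y)$. We assume throughout that
\begin{equation} \label{level}
P^{p,q}\ne0 \quad\text{for some $p,q$ with $|p-q|\ge2$.}
\end{equation}
Every smooth complete intersection in projective space is deformation
equivalent to a hyperplane section of another one, in a Veronese
embedding. Among hypersurfaces of dimension at least $2$ and degree at
least $3$, condition \eqref{level} fails only for the cubics of dimension
$2$, $3$ and $5$, and the quartic threefold.

\section{Vanishing cohomology}

\subsection{Monodromy}

Let $G$ be the full isometry group of $P$, acting trivially on
$P^\perp$. It is orthogonal if $d$ is even, and symplectic if $d$ is
odd. Let $\fg$ be its Lie algebra, and let $\fp$ be the space of traceless
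self-adjoint operators on $P$, so that
$$
\End(P)=\C I\oplus\fp\oplus\fg .
$$
We use the following results of Deligne (\cite[\S5]{D1} and
\cite[\S4.4]{D2}). The monodromy group of the family of smooth hyperplane
sections is contained in $G$, and acts irreducibly on the complex vector
space $P$. It is either finite or Zariski dense in $G$.

\begin{lemma} \label{monodromy}
The monodromy group is Zariski dense in $G$, and the restriction of
$\delta^2$ to $P$ is not a scalar.
\end{lemma}
\begin{proof}
If the monodromy were finite, the theorem of the fixed part, applied on a
finite cover of the base, would show that the Hodge filtration of $P$ is
flat. If $\delta^2$ were a scalar, then by \eqref{level} there would be
exactly two Hodge components, and they would not be adjacent. Griffiths
transversality would again make the Hodge filtration flat. By
\eqref{level}, this filtration has a proper non-zero step, and a flat step
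contradicts irreducibility.
\end{proof}

In particular, $N=\dim P$ is at least $3$, and at least $4$ if $d$ is
odd. In these ranges, $\fg$ is semisimple, and $\fg$ and $\fp$ are
irreducible representations of $G$. As representations of $\fg$, no two of
$\C I$, $\fp$ and $\fg$ have a common constituent. Since the invariants are
multilinear forms, every element of $G$ preserves them and is a
symmetry. As $\rho$ commutes with $G$, it preserves $P$ and $P^\perp$, and
so it vanishes on $P$.

\subsection{The constraints on the vanishing variables}

On $P[z,z^{-1}]$, we have $\mu=\frac12\delta$ and $\Lambda
z^k=(k+1)z^{k+1}$. Identify $P[z]$ with $P[\lambda]$ by sending $z^k$ to
$\lambda^k/k!$. Then the component of $t$ in $P$ becomes the series
$s(\lambda)$ of \eqref{Phi}, the operator $\Lambda$ becomes multiplication
by $\lambda$, and $z$ becomes integration from $0$ to $\lambda$. For
self-adjoint $S\in\End(P)$, formula \eqref{hat} reads
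\begin{equation} \label{zS}
\widehat{zS}=\p_{zSs}-\frac\hbar2\,\p_{S\gamma_a}\p_{\gamma^a} .
\end{equation}

\begin{proposition} \label{equations}
The potential $Z$ is annihilated by the vector fields $\p_{X\lambda^ks}$,
for $X\in\fg$ and $k\ge0$, and by the operators $\widehat{zS}$, for
$S\in\fp$.
\end{proposition}
\begin{proof}
The spaces $\{X\in\fg\mid X\Lambda\in\fs\}$ and $\{S\in\fp\mid zS\in\fs\}$
are stable under $G$. By Theorem \ref{constraints}(a), they contain
$\sigma\delta\sigma^{-1}-\delta$ and $\sigma\delta^2\sigma^{-1}-\delta^2$
respectively, for all $\sigma\in G$. By Lemma \ref{monodromy}, they are
non-zero, and hence they equal $\fg$ and $\fp$.

Since $\Lambda$ preserves both $P[z]$ and $z^{-1}P[z^{-1}]$, we have
$\widehat{X\Lambda}=\p_{X\lambda s}$. This settles the case $k=1$. The case
$k=0$ is the invariance of $Z$ under $G$, and the cases $k>1$ follow by
taking commutators, since $[\fg,\fg]=\fg$.
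\end{proof}

\section{Solution of the constraints}

In this section, we find all power series in the variables $s_k$, with
coefficients in $\C((\hbar))$, which satisfy the equations of Proposition
\ref{equations}. We call them solutions. Give $s_k$ the energy
$k+\frac12$. The equations are homogeneous for the energy, and a series of
fixed energy is a polynomial. The polynomial $\Phi_m$ of \eqref{Phi} has
energy $m$. For $m>0$, its term of lowest degree is the non-zero quadratic
form
\begin{equation} \label{quadratic}
\frac1{2\hbar m}\sum_{k+l=m-1}\frac{(s_k,s_l)}{k!\,l!} .
\end{equation}

\begin{lemma} \label{solutions}
For self-adjoint $S\in\End(P)$, we have
$\widehat{zS}\,\Phi(u)=-\frac12u\Str(S)\,\Phi(u)$. Each $\Phi_m$ is a
solution.
\end{lemma}
\begin{proof}
Let $J(u)=\int_0^us(\lambda)\,d\lambda$. Then
\begin{align*}
\p_{zSs}\Phi(u) &= \frac{\Phi(u)}\hbar\int_0^u
\bigl(SJ(\lambda),J'(\lambda)\bigr)\,d\lambda =
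\frac1{2\hbar}\bigl(SJ(u),J(u)\bigr)\Phi(u) , \\
\p_{S\gamma_a}\p_{\gamma^a}\Phi(u) &= \Bigl( \frac1{\hbar^2}
\bigl(SJ(u),J(u)\bigr)+\frac u\hbar\Str S \Bigr)\Phi(u) .
\end{align*}
The formula follows from \eqref{zS}, and it shows that $\widehat{zS}$
annihilates $\Phi(u)$ when $S\in\fp$. The vector fields $\p_{X\lambda^ks}$
annihilate $(s(\lambda),s(\lambda))$, and hence $\Phi(u)$.
\end{proof}

To see that there are no other solutions, we study the homogeneous second
order operators with constant coefficients. They form the graded symmetric
square $\Sym^2(P[\lambda])$, and commutation with the vector fields
$\p_{X\lambda^ks}$ gives the natural action of $\fg[\lambda]$ on
it. Identify $M\in\End(P)$ with $M\gamma_a\otimes\gamma^a$. For either
parity of $d$, this identifies $\Sym^2(P[\lambda])$ with the space of
$\End(P)$-valued polynomials such that
$M(\lambda_2,\lambda_1)=M(\lambda_1,\lambda_2)^*$. The action becomes
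\begin{equation} \label{action}
X\lambda^k\cdot M = \tfrac12(\lambda_1^k+\lambda_2^k)(XM-MX) +
\tfrac12(\lambda_1^k-\lambda_2^k)(XM+MX) .
\end{equation}

\begin{lemma} \label{module}
The $\fg[\lambda]$-submodule $\CN$ of $\Sym^2(P[\lambda])$ generated by
$\fp$ contains every $M$ such that $\Tr M(\lambda,\lambda)=0$.
\end{lemma}
\begin{proof}
Let $R$ be the ring of symmetric polynomials in $\lambda_1$ and
$\lambda_2$, and let $\Delta=\lambda_1-\lambda_2$. Then
$$
\Sym^2(P[\lambda]) = RI\oplus R\fp\oplus\Delta R\fg .
$$
These summands have no common constituent under $\fg$, so $\CN$ contains
the three components of each of its elements.

Suppose that $f\fp\subset\CN$, where $f\in R$. For $X\in\fg$ and $S\in\fp$,
we have $XS-SX\in\fp$ and $XS+SX\in\fg$. Since $[\fg,\fp]=\fp$, formula
\eqref{action} shows that $(\lambda_1^k+\lambda_2^k)f\fp\subset\CN$. The
power sums generate $R$, so $R\fp\subset\CN$.

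Taking $k=1$ in \eqref{action}, we next see that $\CN$ contains $\Delta
R\,(XS+SX)$. The elements $XS+SX$ span a subspace of $\fg$ which is stable
under $G$. It is non-zero: if $X$ is diagonalizable with eigenvalues
$1,-1,0,\dots,0$, and $S=X^2-\frac2NI$, then $XS+SX=2(1-\frac2N)X$. Thus
$\Delta R\fg\subset\CN$.

Lastly, for $X,X'\in\fg$, the scalar component of $X\lambda\cdot(\Delta
fX')$ is $\frac1N\Tr(XX')\Delta^2fI$. Hence $\CN$ contains
$\Delta^2RI\oplus R\fp\oplus\Delta R\fg$, which is the subspace described
in the lemma.
\end{proof}

\begin{proposition} \label{unique}
Every solution is a series $\sum_mc_m\Phi_m$, with unique coefficients
$c_m\in\C((\hbar))$.
\end{proposition}
\begin{proof}
Let $\Psi$ be a non-zero solution of fixed positive energy, and let
$\Psi_n$ be its term of lowest degree $n$ in the variables $s_k$. This term
is invariant under $\fg[\lambda]$. The first term of \eqref{zS} preserves
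degree and the second lowers it, so $\Psi_n$ is also annihilated by
$\p_{S\gamma_a}\p_{\gamma^a}$ for $S\in\fp$. It is therefore annihilated by
$\CN$.

By Lemma \ref{module}, the derivative $\p_{x\lambda^i}\p_{y\lambda^j}\Psi_n$
is $(x,y)$ times a polynomial which depends only on $i+j$. Given $w\in P$,
choose $x_0,y_0\in P$ with $(x_0,w)=0$ and $(x_0,y_0)=1$. Then
$$
\p_{w\lambda^k}\p_{x\lambda^i}\p_{y\lambda^j}\Psi_n =
(x,y)\,\p_{w\lambda^k}\p_{x_0\lambda^i}\p_{y_0\lambda^j}\Psi_n = 0 ,
$$
because $\p_{w\lambda^k}\p_{x_0\lambda^i}\Psi_n=0$. Thus $n\le2$. There are
no invariant linear forms, so $n=2$. The energy is then an integer $m$, and
the description of the second derivatives shows that $\Psi_2$ is a multiple
of \eqref{quadratic}.

Subtracting the same multiple of $\Phi_m$ from $\Psi$, we obtain a solution
with no terms of degree at most $2$. By what we have just proved, it is
zero. The coefficients are unique because the $\Phi_m$ are non-zero and
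have distinct energies.
\end{proof}

\section{The calculation of $Z$}

The operators $\ell_k$ preserve the orthogonal decomposition
$H=P^\perp\oplus P$. For $k\ne0$, we thus have $L_k=L_k'+L_k''$, where
$L_k'$ and $L_k''$ are given by \eqref{hat} with $H$ replaced by $P^\perp$
and $P$ respectively. The shift $q=t-z$ occurs only in $L_k'$.

\begin{lemma} \label{density}
For $k\ge1$,
$$
L_k''\Phi(u)=\Bigl(u^{k+1}\p_u+\frac{k+1}2\,\theta u^k\Bigr)\Phi(u) .
$$
\end{lemma}
\begin{proof}
On $P[z,z^{-1}]$, we have
$$
\ell_1=z\bigl(D+\tfrac12\bigr)^2+\delta\Lambda+\tfrac14z(\delta^2-1) .
$$
The first term preserves $z^{-1}P[z^{-1}]$ and acts on $P[\lambda]$ as
$\lambda^2\p_\lambda+\lambda$. Its quantization is a vector field which
sends $(s,s)$ to $\p_\lambda\bigl(\lambda^2(s,s)\bigr)$, and so acts on
$\Phi(u)$ as $u^2\p_u$. The second term annihilates $\Phi(u)$, since
$\delta|_P\in\fg$. By Lemma \ref{solutions}, the third multiplies $\Phi(u)$
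by $\frac18u\Str_P(1-\delta^2)=\theta u$. This proves the case $k=1$.

The operator $L_{-1}''$ equals $\p_{ds/d\lambda}+(s_0,s_0)/2\hbar$, so
$L_{-1}''\Phi(u)=\p_u\Phi(u)$. For $k\ge2$, we have
$[L_k'',L_{-1}'']=(k+1)L_{k-1}''$. Denote by $R_k(u)$ the difference of the
two sides of the formula to be proved. These identities give
$$
(\p_u-L_{-1}'')R_k(u)=(k+1)R_{k-1}(u) , \qquad R_k(0)=L_k''1=0 .
$$
Hence $R_{k-1}=0$ implies $R_k=0$.
\end{proof}

\begin{theorem} \label{main}
Let $V$ be a smooth hyperplane section satisfying \eqref{level}. There are
unique series $Z_m$ in the ambient variables such that
$Z=\sum_{m=0}^\infty Z_m\Phi_m$, and they satisfy
\begin{equation} \label{ladder}
L_k'Z_m=-\Bigl(m+\frac{k+1}2\,\theta\Bigr)Z_{m+k} , \qquad k\ge1,\ m\ge0 .
\end{equation}
If $\theta\ne0$, then $Z$ is given by \eqref{closed}. If $\theta=0$, then
$$
Z=Z_0+\Phi_1Z_1-\sum_{k=1}^\infty\Phi_{k+1}L_k'Z_1 ,
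$$
where $(x,y)Z_1=\hbar\,\p_x\p_yZ|_{s=0}$ for $x,y\in P$.
\end{theorem}
\begin{proof}
The operators in Proposition \ref{equations} involve only the variables
$s_k$. The coefficient in $Z$ of each monomial in $Q$ and the ambient
variables is therefore a solution, and Proposition \ref{unique} gives the
expansion. Setting $s=0$ shows that $Z_0$ is the ambient potential, and
\eqref{quadratic} identifies $Z_1$.

By Lemma \ref{density}, the operator $L_k''$ annihilates $\Phi_j$ for
$j<k$, and sends $\Phi_{m+k}$ to $(m+\frac12(k+1)\theta)\Phi_m$. Equation
\eqref{ladder} is the coefficient of $\Phi_m$ in $(L_k'+L_k'')Z=0$. The two
formulas for $Z$ follow from its cases $m=0$ and $m=1$.
\end{proof}

If $d$ is odd, then every $p-q$ is odd, and \eqref{level} gives
$\theta>0$. Even-dimensional hypersurfaces are treated in Appendix A.

\section{Applications}

\subsection{A Wick formula}

Suppose that $\theta\ne0$. For $m\ge1$, put
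$$
M_m=\frac{Z_m}{Z_0}=-\frac{2}{(m+1)\theta}\,\frac{L_m'Z_0}{Z_0} .
$$
Form the cumulants
$$
C(m_1,\dots,m_n)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{K\in\pi}
M_{\sum_{i\in K}m_i} ,
$$
where $\pi$ ranges over the partitions of the set $\{1,\dots,n\}$.

\begin{corollary}
On the ambient phase space $s=0$, correlators with an odd number of
vanishing insertions are zero, and for $x_i\in P$,
\begin{multline*}
\sum_{g=0}^\infty\hbar^{g+n-1}
\<\<\tau_{k_1}(x_1)\dots\tau_{k_{2n}}(x_{2n})\>\>_g \\ = \sum
\pm\,C(m_1,\dots,m_n)\prod_{\alpha=1}^n
\frac{(x_{i_\alpha},x_{j_\alpha})}{m_\alpha\,k_{i_\alpha}!\,k_{j_\alpha}!} .
\end{multline*}
The sum on the right is over the partitions of $\{1,\dots,2n\}$ into pairs
$i_\alpha<j_\alpha$, with the Koszul sign, and
$m_\alpha=k_{i_\alpha}+k_{j_\alpha}+1$. In particular, an invariant of
genus $g$ with $2n$ vanishing insertions is a polynomial in ambient
invariants of genus at most $g+n$.
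\end{corollary}
\begin{proof}
Let $a_m$ be the quadratic form \eqref{quadratic}, so that
$\Phi(u)=\exp\sum a_mu^m$. By Theorem \ref{main}, the series $Z/Z_0$ is
obtained from $\Phi(u)$ by replacing each power $u^m$ by $M_m$. The relation
between moments and cumulants gives
$$
\log\frac Z{Z_0}=\sum_{n=1}^\infty\frac1{n!}\sum_{m_1,\dots,m_n}
C(m_1,\dots,m_n)\,a_{m_1}\dots a_{m_n} ,
$$
and the formula follows on differentiating at $s=0$. The case $n=1$ shows
that $M_m$ contains no negative powers of $\hbar$. The coefficient of
$\hbar^j$ in $Z_0^{-1}L_m'Z_0$ involves only invariants of genus at most
$j+1$, which proves the last assertion.
\end{proof}

\subsection{Constraints on the ambient potential}

If $\theta=0$, then \eqref{ladder} says that $L_k'Z_0=0$ for $k\ge1$. If
$\theta\ne0$, we may eliminate the series $Z_m$, $m>0$, from
\eqref{ladder}. This leaves a closed system of equations for the ambient
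invariants:
$$
L_k'L_m'Z_0+\frac{m+1}{k+m+1}\Bigl(m+\frac{k+1}2\,\theta\Bigr)
L_{k+m}'Z_0=0 , \qquad k,m\ge1 .
$$
The vanishing cohomology enters only through the number $\theta$.

\subsection{The cubic fourfold}

We end with a numerical check, which is not used in any proof. Let $V$ be a
cubic fourfold with hyperplane class $\eta$; here $N=22$ and
$\theta=7/4$. The invariants of genus $0$ and degree $1$ are intersection
numbers on the variety of lines. For $x,y,x_i\in P$, the results of
Beauville and Donagi \cite{BD} give
\begin{gather*}
\<x_1x_2x_3x_4\>_{0,1} = (x_1,x_2)(x_3,x_4)+(x_1,x_3)(x_2,x_4)
+(x_1,x_4)(x_2,x_3) , \\
\<xy\eta^3\>_{0,1}=\<xy\eta^2\eta^2\>_{0,1}=-6(x,y) .
\end{gather*}
By monodromy, $\<\tau_1(x)y\>_{1,1}=c\,(x,y)$ for some number $c$. Apply
\eqref{first} with $S\in\fp$ and insertions $x$ and $y$. The products on
its right-hand side vanish, and what remains is
$$
2c\,(Sx,y)=\tfrac12\<(S\gamma_a)\gamma^axy\>_{0,1}=(Sx,y) .
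$$
Our relation thus predicts that $c=\frac12$.

We may calculate $c$ independently from the classical genus $1$ recursion
relation \cite{DW}. This requires the invariants
$\<\eta\>_{1,0}=-\frac1{24}\int_V\eta\,c_3(V)=-\frac14$ and
$\<\mathrm{pt}\>_{1,1}=-\frac34$, the second of which comes from lines with
a contracted elliptic tail. For $(x,y)=1$, we find
\begin{align*}
c &= \tfrac1{24}\<xy\gamma_a\gamma^a\>_{0,1} +
\tfrac13\<xy\eta^3\>_{0,1}\<\eta\>_{1,0} + \<\mathrm{pt}\>_{1,1} \\
&= \tfrac1{24}(24-6)+\tfrac12-\tfrac34=\tfrac12 ,
\end{align*}
as predicted.

\section*{Appendix A: The number $\theta$ for hypersurfaces}

Let $V\subset\mathbb{P}^{d+1}$ be a smooth hypersurface of even dimension
$d$ and degree $e\ge3$, with hyperplane class $\eta$. We show that
$\theta\ne0$.

We have $N=(e-1)K$, where $K=((e-1)^{d+1}+1)/e$, and the Euler
characteristic is $\chi=N+d+1$. The formula of Libgober and Wood \cite{LW}
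states that
$$
12\Str(\mu^2)=d\chi+2\int_Vc_1(V)c_{d-1}(V) .
$$
The ambient cohomology contributes $d(d+1)(d+2)$ to the left-hand
side. From $(1+e\eta)c(V)=(1+\eta)^{d+2}$, we obtain $c_1(V)=(d+2-e)\eta$
and $\int_V\eta\,c_{d-1}(V)=\binom{d+2}2-\chi/e$. Substituting these values
in $24\theta=3N-12\Str_P(\mu^2)$ gives
$$
\frac{24e}{e-1}\,\theta=(d+1)(d+2)(e-2)-aK , \qquad a=(d-1)e-2d-4 .
$$

If $a\le0$, this is positive. Suppose that $a\ge1$. Since
$K>(e-1)^{d-1}(e-2)$, it is negative whenever
$$
a(e-1)^{d-1}\ge(d+1)(d+2) .
$$
This inequality holds for $d\ge8$, since $e\ge3$. It holds for $d=6$ and
$d=4$, where $a\ge1$ forces $e\ge4$ and $e\ge5$ respectively, and it holds
for $d=2$ and $e\ge10$. In the remaining case $(d,e)=(2,9)$, the formula
gives $\theta=1$.

\end{document}
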